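\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mass}{\mathbf M}
\newcommand{\st}{\mathrm{st}}

\title[Linear foliations and the stable norm]{Linear Foliations, the Stable Norm of Cohomogeneity-One Tori, and Bangert's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen and of Marques--Neves--Sun
that computes the codimension-one stable norm of a class of
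cohomogeneity-one tori and provides a fibration by calibrated tori in every
primitive class. Given a homology class, we parametrize the base circle by
swept area. The constant one-form dual to the class is then a minimizer, and
its mass is given by the Pythagorean theorem. The argument applies directly
to every real class and uses neither the coarea formula nor rational
approximation.
\end{abstract}

\maketitle

\section{Introduction}

Bangert's address to the Z\"urich Congress of 1994 contains the following
problem on minimal hypersurfaces of tori \cite[p.~462]{Bangert1995}.

\begin{problem}\label{prob:bangert}
Is a Riemannian metric on $\T^n$ necessarily flat if each primitive element
of $H_{n-1}(\T^n,\Z)$ is the class of the leaves of a foliation by minimal
tori?
\end{problem}

For $n=2$ the answer is yes, by work of Innami \cite{Innami1986} related to
Hopf's theorem on tori without conjugate points \cite{Hopf1948}. For $n\ge3$
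it is no, as Nguyen \cite{Nguyen2026} and Marques, Neves, and Sun
\cite{MNS2026} discovered independently. Both papers obtain their
counterexamples from an exact computation of the stable norm for metrics
that depend on one coordinate. The purpose of this note is to simplify the
proof of that result.

\subsection{Main results}

Let $n\ge3$, and write $\T^n=\R^n/\Z^n=\T^{n-1}_x\times S^1_t$. The metrics
in question are
\begin{equation}\label{eq:metric}
  g=q(t)^2dt^2+h_t,\qquad \det h_t=1.
\end{equation}
Here $q(t)>0$, the metric $h_t$ on $\T^{n-1}$ has coefficients independent
of $x$, and both depend smoothly on $t\in S^1$. For
$(z,c)\in\R^{n-1}\times\R$, let $r_{z,c}\in H_{n-1}(\T^n,\R)$ be the
Poincar\'e dual of $[z\cdot dx+c\,dt]$, and put
\[
  a_z(t)=q(t)\sqrt{z^Th_t^{-1}z},\qquad
  \mathcal A_g(z)=\int_0^1a_z(t)\,dt .
\]

\begin{theorem}[{\cite[Theorem~1.2]{Nguyen2026}, \cite[Theorem~5.1]{MNS2026}}]
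\label{thm:main}
For every metric \eqref{eq:metric} and every $(z,c)\in\R^{n-1}\times\R$,
\begin{equation}\label{eq:formula}
  \|r_{z,c}\|_{\st,g}=\sqrt{\mathcal A_g(z)^2+c^2}.
\end{equation}
If $(z,c)$ is a primitive integer vector, then $\T^n$ fibers smoothly over
$S^1$, and the fibers are connected, embedded, calibrated $(n-1)$-tori in
the class $r_{z,c}$. They are the horizontal tori $\T^{n-1}\times\{t\}$ if
$z=0$. Otherwise they are the hypersurfaces
\begin{equation}\label{eq:leaves}
  z\cdot x+c\,\tau_z(t)=\theta\pmod 1,
  \qquad \tau_z(t)=\frac1{\mathcal A_g(z)}\int_0^ta_z(s)\,ds,
\end{equation}
which meet the horizontal tori at a constant angle.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.3]{Nguyen2026}, \cite{MNS2026}}]
\label{cor:bangert}
Problem~\ref{prob:bangert} has a negative answer for all $n\ge3$, even if
the leaves are required to be homologically area-minimizing.
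\end{corollary}

Nguyen's proof treats $z=0$ and $z\ne0$ separately. For $z\neq0$ it builds
the nonlinear fibration \eqref{eq:leaves}, computes its unit normal and the
divergence of that normal, shows that all fibers have the same area, and
evaluates this area by the coarea formula. The result is then extended from
primitive to integral, rational, and real classes. Marques, Neves, and Sun
work with the cofactor tensor of $g$. They use the coarea formula once to
bound the area of an arbitrary cycle from below, and again to find the area
of the leaves.

Two observations make most of this unnecessary. The first is that the family
\eqref{eq:metric} and the statement of the theorem are invariant under
reparametrization of $S^1$, so that \emph{one may assume $a_z$ is constant}.
The foliation is then linear, the case $z=0$ needs no separate proof, and
the calibration property comes down to one inner product. The second is that
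the one-form defining the foliation is itself a competitor in the definition
of the stable norm. Using it in place of a leaf, we never compute the area
of a hypersurface, and we need not assume that the class is rational.

The resulting foliations and calibrations are those of \cite{Nguyen2026}.
The coordinate $\tau_z$ also appears there, in Lemma~3.1, where it serves to
identify the topology of the fibers. Our change is to apply it to the metric
before doing anything else. Regarding a foliation as a mass-minimizing
current is a classical idea, due to Sullivan \cite{Sullivan1979} and to
Harvey and Lawson \cite{HarveyLawson1982}. We do not revisit the two further
results of \cite{Nguyen2026} on $\T^3$: the examples with Euclidean stable
norm, which are an application of \eqref{eq:formula}, and the volume
rigidity under a circle action.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and proves the form of the
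calibration argument that we need. Theorem~\ref{thm:main} and
Corollary~\ref{cor:bangert} are proved in Section~\ref{sec:formula}.

\section{Stable norm, closed one-forms, and calibrations}
\label{sec:prelim}

Let $(M^n,g)$ be closed and oriented. The mass $\Mass_g(T)$ of a real
$(n-1)$-current $T$ is the supremum of $T(\omega)$ over smooth forms
$\omega$ of comass at most one, that is, forms bounded by one on orthonormal
$(n-1)$-frames. The stable norm $\|r\|_{\st,g}$ is the infimum of the masses
of the closed real currents in the class $r$; see \cite{Federer1974} and
\cite[(2.1)]{Nguyen2026}. A closed current $T$ lies in the class
Poincar\'e dual to a closed one-form $\alpha$ precisely when
\begin{equation}\label{eq:PD}
  T(\omega)=\int_M\alpha\wedge\omega
  \qquad\text{for all closed $(n-1)$-forms }\omega .
\end{equation}
A closed form of comass one \emph{calibrates} an oriented hypersurface if it
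restricts to the area form of that hypersurface.

The next lemma is standard. It is the elementary case of the $L^1$
description of the stable norm found in \cite{BangertKatz2004,CGN2014}, and
we prove it from the definitions.

\begin{lemma}\label{lem:form}
Let $\alpha$ be a nowhere vanishing closed one-form with Poincar\'e dual
$r$, and suppose that $\Omega=*\alpha/|\alpha|$ is closed. Then $\Omega$
calibrates the leaves of $\ker\alpha$, cooriented by $\alpha$, and
\[
  \|r\|_{\st,g}=\int_M|\alpha|\,dV_g .
\]
\end{lemma}

\begin{proof}
In a positive orthonormal coframe with $e^1=\alpha/|\alpha|$ we have
$\Omega=e^2\wedge\dots\wedge e^n$. So $\Omega$ has comass one and is the
area form on $\ker\alpha$. By \eqref{eq:PD}, every closed current $T$ in the
class $r$ satisfies
\[
  \Mass_g(T)\ge T(\Omega)=\int_M\alpha\wedge\Omega=\int_M|\alpha|\,dV_g .
\]
The current $\omega\mapsto\int_M\alpha\wedge\omega$ is closed by Stokes'
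theorem and lies in $r$. It attains this bound, because
$|\alpha\wedge\omega|\le|\alpha|$ whenever $\omega$ has comass at most one.
\end{proof}

\section{The stable norm formula and the counterexamples}
\label{sec:formula}

\subsection{Proof of Theorem~\ref{thm:main}}

The zero class has norm zero, so fix a real vector $(z,c)\ne0$. Write
$A=\mathcal A_g(z)$ and $N=\sqrt{A^2+c^2}>0$.

\emph{We may assume that $a_z\equiv A$.} This already holds if $z=0$.
Otherwise $a_z$ is smooth and positive with mean $A$, so $\tau_z$ is a
coordinate on $\R/\Z$ with $[d\tau_z]=[dt]$. Replacing $t$ by $\tau_z$
preserves the form \eqref{eq:metric} and the class $r_{z,c}$. It multiplies
$q$, and hence $a_z$, by $dt/d\tau_z=A/a_z$, as required.

Let $\alpha=z\cdot dx+c\,dt$, and orient $\T^n$ by
$\mu=dx^1\wedge\dots\wedge dx^{n-1}\wedge dt$. Since $\det h_t=1$, we have
$dV_g=q\mu$. The two summands of $\alpha$ are orthogonal, of lengths $A/q$
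and $|c|/q$, so $|\alpha|=N/q$. With $\Omega=*\alpha/|\alpha|$ and
$\langle dt,\alpha\rangle=c/q^2$, this gives
\begin{equation}\label{eq:key}
  |\alpha|\,dV_g=N\mu,
  \qquad
  dt\wedge\Omega=\frac{\langle dt,\alpha\rangle}{|\alpha|}\,dV_g
  =\frac cN\,\mu .
\end{equation}
The coefficients of $\Omega$ depend on $t$ alone. Letting $\partial_t$ act
on coefficients, we obtain
\[
  d\Omega=dt\wedge\partial_t\Omega=\partial_t(dt\wedge\Omega)=0 .
\]
By Lemma~\ref{lem:form}, the linear foliation $\ker\alpha$ is calibrated and
$\|r_{z,c}\|_{\st,g}=\int_{\T^n}N\mu=N$. This is \eqref{eq:formula}.

If $(z,c)$ is primitive, it is the first row of a matrix in $SL(n,\Z)$, which
gives linear coordinates $y^1,\dots,y^n$ on $\T^n$ with $\alpha=dy^1$. The
leaves are then the fibers of $y^1\colon\T^n\to S^1$. These are coordinate
tori, hence connected, embedded, and Poincar\'e dual to $dy^1=\alpha$. Their
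angle with the horizontal tori has cosine
$\langle dt,\alpha\rangle/(|dt|\,|\alpha|)=c/N$. In the original coordinates
they are the horizontal tori if $z=0$, and the hypersurfaces
\eqref{eq:leaves} otherwise. \qed

\begin{remark}
The proof gives a calibrated foliation, smoothly conjugate to a linear one,
for every nonzero real class. The conjugacy depends on the direction of $z$.
This is consistent with \cite[Theorem~B.1]{Nguyen2026}, by which a metric is
flat if all rational linear foliations of one fixed affine structure are
minimal.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:bangert}}

Closed calibrated hypersurfaces minimize area in their homology classes. By
Theorem~\ref{thm:main}, it therefore suffices to find a nonflat metric of
the form \eqref{eq:metric}. We use the flat case of Bochner's theorem on
Killing fields \cite{Bochner1946}, which can be seen directly.

If $g$ is flat, its universal cover is isometric to Euclidean space, and the
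fields $\partial_{x^i}$ lift to Killing fields of bounded length. Euclidean
Killing fields are affine, so the bounded ones are constant. The inner
products $g(\partial_{x^i},\partial_{x^j})=(h_t)_{ij}$ are therefore
independent of $t$. Thus every nonconstant loop $h_t$ gives a nonflat
metric. For $n\ge3$ one can take $q=1$ and
\[
  h_t=\operatorname{diag}\bigl(e^{\sin2\pi t},e^{-\sin2\pi t},1,\dots,1\bigr),
\]
which proves the corollary. \qed

\end{document}
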